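# The continuum limit of the Bertucci–Lasry–Lions storage model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertucci, Lasry and Lions proposed an equilibrium model of a good stored at $N$ connected sites, and formally derived a master equation on a Hilbert space for its limit as $N\to\infty$. We determine the limit, and it is not the formal one. If the noise strength satisfies $\sigma^2\log N\to2\pi\theta$, the equilibrium converges to a deterministic one in which the storage cost is replaced by its image at time $\theta$ under the flow $\partial_qG=\sqrt{G''}$. This holds for every finite $\theta$. It covers hard capacity constraints, which become an inverse-square cost, and, for regular costs, non-potential master equations. At fixed $\sigma$ and for asymptotically quadratic costs, the limit is linear and Gaussian, with a coefficient computed from the same flow.

## 1. Introduction

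### 1.1 The model

Let $\mathbb T=\mathbb R/\mathbb Z$ and $H=L^2(\mathbb T)$, with norm $|\cdot|$. Let $H_N$ be the space of functions that are constant on each of the $N$ sites $[i/N,(i+1)/N)$, and let $\Pi_N$ be the orthogonal projection onto it. On $H_N$ set
$$\nabla f=N\big(f(\cdot+1/N)-f\big),\qquad A_N=1+\nabla^*\nabla,\qquad \Lambda=A_N^{1/2},\qquad |f|_s=|\Lambda^sf|.$$
Let $W$ be a standard Brownian motion in $H_N$. Fix a discount rate $r>0$, and let $\sigma=\sigma_N>0$. All processes are progressively measurable. We write
$$\mathsf Ef=\mathbb E\int_0^\infty\!\!\int_{\mathbb T}re^{-rt}f(t,x)\,dx\,dt,\qquad \|f\|^2=\mathsf Ef^2,\qquad \|f\|_s=\|\Lambda^sf\|.$$

In the model of [BLL, §2], the stocks $K_t$ and prices $p_t=-U_t$ satisfy
$$K_t=k-\int_0^tA_NU_s\,ds+\sigma W_t,\qquad U_t=\mathbb E\Big[\int_t^\infty e^{-r(s-t)}\mathsf h(K_s)\,ds\,\Big|\,\mathcal F_t\Big].\tag{E}$$
The first equation balances local net supply, transport between neighbours, and shocks. The second is the absence of arbitrage, and $\mathsf h$ is the marginal cost of storage. These are the characteristics of the master equation
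$$r\mathbf U-\tfrac{\sigma^2}2\Delta\mathbf U+D\mathbf U\,A_N\mathbf U=\mathsf h(k)\quad\text{on }H_N.\tag{ME}$$
We define its solution by $\mathbf U_N(k)=U_0$. By Itô's formula, any monotone Lipschitz $C^2$ solution of (ME) coincides with $\mathbf U_N$.

If $\mathsf h(k)=g'(k)$ pointwise, with $g$ convex, then (E) is the optimality system of the planner's problem
$$r\phi_N(k)=\min\Big\{\tfrac12\|u\|_{-1}^2+\mathsf Eg(K):\ K_t=k+\int_0^tu_s\,ds+\sigma W_t\Big\},\tag{P}$$
with $U=-A_N^{-1}u$. Problem (P) still makes sense when $g$ takes the value $+\infty$. This is how capacity constraints are imposed.

By "$N=\infty$" we mean the same problems on $H$ with $A=1-\partial_x^2$ and **no noise**, for paths with $\|K\|+\|u\|_{-1}<\infty$.

### 1.2 What was known

The stated aim of [BLL] is to understand the effect of a multitude of storage sites on the price. The authors let $N\to\infty$ formally at fixed $\sigma$ and obtain (ME) on $H$ with an unchanged nonlinearity. They note that there is no technique for studying this master equation directly. They also note that bounds on storage would make the model more realistic and much harder; a finite-dimensional model with such bounds is studied in [A+].

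They prove well-posedness, for a class of convex coercive initial data, of $\partial_t\phi-\Delta\phi+\frac12\langle AD\phi,D\phi\rangle=0$. This equation has no storage cost. The eigenvalues of $A$ are assumed to satisfy $\sum\lambda_i^{-1}\log(1+\lambda_i)<\infty$. I know of no earlier result on the limit $N\to\infty$ with a non-quadratic storage cost.

The storage cost changes the nature of the problem. For $g(y)=ay^2/2$ one has
$$\mathbf U_N(k)=\mathsf M_a(A_N)k,\qquad r\phi_N(0)=\tfrac{\sigma^2}2\operatorname{Tr}\mathsf M_a(A_N),\qquad \mathsf M_a(\lambda)=\frac{2a}{r+\sqrt{r^2+4a\lambda}}.$$
Since $\mathsf M_a(\lambda)\sim\sqrt{a/\lambda}$, the relevant parameter is
$$q_N=\frac{\sigma^2}2\operatorname{Tr}A_N^{-1/2}=\frac{\sigma^2}{2\pi}\big(\log N+O(1)\big).$$
It diverges at fixed $\sigma$. The stock is a logarithmically correlated field, and the nonlinear model is scaling critical.

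### 1.3 Results

We use two classes of costs.

- $\mathcal R(a,\bar a)$ consists of the $C^{1,1}$ functions with $0<a\le g''\le\bar a$. Their union is $\mathcal R$.
- $\mathcal G$ consists of the convex lower semicontinuous $g:\mathbb R\to(-\infty,\infty]$ such that $g(y)\ge cy^2-C$ for some $c>0$ and the interior $I$ of $\{g<\infty\}$ is nonempty.

Section 2 constructs, for $g\in\mathcal G$, the minimal solution $G(q,y)=S_qg(y)$ of
$$\partial_qG=\sqrt{G''},\qquad G(0,\cdot)=g.\tag{F}$$
Primes denote derivatives in $y$.

**Theorem 1 (continuum limit, with capacity constraints).** *Let $g\in\mathcal G$ and $q_N\to\theta\in[0,\infty)$. Let $k:\mathbb T\to I$ be continuous. Let $\Phi(k)$ and $(\bar K,\bar U)$ be the value and optimizer of (P) for $N=\infty$ with cost $S_\theta g$. Then*
$$\phi_N(\Pi_Nk)\to\Phi(k),$$
*and the optimal stocks and prices satisfy*
$$\|U^N-\bar U\|+\|A^{-1/2}(K^N-\bar K)\|\to0.\tag{1.1}$$
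*If $\inf I=0$ and $g(0)<\infty$, then*
$$S_\theta g(y)=\frac{3\theta^2}{2y^2}+O(1)\qquad(y\downarrow0).\tag{1.2}$$

Thus, for $\theta>0$, nonnegativity of stocks at each site produces a macroscopic marginal benefit of holding stock, asymptotic to $3\theta^2/y^3$ whatever the physical cost $g$. Economists call such a benefit a convenience yield. It was argued in [WW, BWW] that it can arise from aggregation.

The next theorem treats the master equation directly. Let $F:H\to H$ be monotone, with $|F(k)-F(k')|\le C|A^{-1/2}(k-k')|$. It need not be a gradient: convolution with a smooth odd kernel is an example.

**Theorem 2 (master equation and its linearization).** *Let $q_N\to\theta\in[0,\infty)$, let $g_N\in\mathcal R(a,\bar a)$ converge locally uniformly to $g$, and take $\mathsf h=g_N'+\Pi_NF$. Let $k^N\in H_N$ converge weakly to $k$. Let $(\bar K,\bar U)$ solve (E) for $N=\infty$ with $\mathsf h=(S_\theta g)'+F$.*

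*(a) We have $\mathbf U_N(k^N)\to\bar U_0$ in $H$, and (1.1) holds. If $F=0$, then also $\phi_N(k^N)\to\Phi(k)$.*

*(b) Suppose that $\theta>0$, $F=0$, $g_N\in C^2$, and $g_N''\to g''$ locally uniformly outside a finite set. If $\eta^N\in H_N$ converges weakly and $\lambda_N\to\infty$, then*
$$\big|\lambda_N\big[\mathbf U_N(k^N+\eta^N/\lambda_N)-\mathbf U_N(k^N)\big]-V_0^N\big|_{1/2}\to0.$$
*Here $(J^N,V^N)$ solves the noiseless linear system (E) with initial value $\eta^N$ and $\mathsf h_t(J)=\Pi_N\big((S_\theta g)''(\bar K_t)J\big)$.*

Part (b) lets us treat the scaling of [BLL], in which $\sigma$ is fixed.

**Theorem 3 (fixed noise).** *Fix $\sigma>0$. Let $g\in\mathcal R\cap C^2$, with $g''(y)\to a_\pm$ as $y\to\pm\infty$. Put $g_\infty(y)=\frac12a_\pm y^2$ for $\pm y\ge0$, and*
$$c_*=(S_1g_\infty)'(0),\qquad a_*=(S_1g_\infty)''(0).$$
*There are constants $c_N=(c_*+o(1))\sqrt{q_N}$, equal to zero if $g$ is even, with the following property. For $\mathsf h=g'-c_N$ and any $k^N\rightharpoonup k$,*
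$$\mathbf U_N(k^N)\to\mathsf M_{a_*}(A)k\quad\text{in }H.$$
*Moreover, if $dO^N=-A_N\mathsf M_{a_*}(A_N)O^Ndt+\sigma\,dW$ and $O_0^N=k^N$, then $\mathbb E\sup_{t\le T}|K_t^N-O_t^N|_{-1}^2\to0$ for every $T$.*

The limit solves the master equation on $H$ with right-hand side $a_*k$. In particular, for even non-quadratic $g$ in this class, the prices converge and their limit does not solve the formal limit equation.

**Corollary 4.** *Fix $\sigma>0$, and let $g=0$ on $[-1,1]$ and $g=\infty$ elsewhere. With $\mathrm B$ the Euler beta function,*
$$r\phi_N(0)\sim\frac{\mathrm B(\frac16,\frac12)^2}{24}\Big(\frac{\sigma^2\log N}{2\pi}\Big)^2.$$

We do not obtain rates of convergence, and we do not treat costs of subquadratic growth.

### 1.4 Method and related work

Consider a band of frequencies that contributes $\delta$ to $q_N$. Damping it at rate $b\Lambda$ leaves a variance $\delta/b$ and costs $\delta b/2$ in control. If the effective storage cost has curvature $G''$, the total cost is $\frac\delta2(b+G''/b)$. Its minimum is $\delta\sqrt{G''}$, which explains (F). The optimal $b$ depends on the local value of all coarser scales.

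Section 4 turns this into an adapted approximate solution of (E). That solution has Gaussian tails and so violates hard constraints. Section 6 therefore builds a different, hierarchical policy that respects them exactly.

Martingales indexed by logarithmic scale, and nonlinear parabolic renormalization flows, appear in the work of Dunlap–Gu [DGu] and Dunlap–Graham [DGr] on the two-dimensional stochastic heat equation. Closest in spirit is the work of Armegioiu, Goldman, Grotto and Trevisan [AGGT] on planar random matching. They identify a static critical variational problem with a martingale problem governed by a parabolic Monge–Ampère flow. These works do not cover (E), where the controls may not anticipate the noise.

We also use the monotonicity method for forward–backward equations [PS], the evaluation of a family of constant-coefficient solutions at a variable coefficient [OW], and logarithmic barriers for state constraints [LL].

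## 2. The flow

A *solution* of (F) is continuous, convex in $y$, and classical for $q>0$. The function $3q^2/(2y^2)$ is a solution on each open half-line. Since the square root is subadditive, a sum of solutions is a supersolution.

**Lemma 2.1.** *Let $G_1,G_2$ be solutions on $[0,T]\times[y_1,y_2]$ with $G_1\le G_2$ at $q=0$. Then*
$$G_1\le G_2+\sum_{i=1,2}\frac{3q^2}{2(y-y_i)^2}.\tag{2.1}$$
*The $i$-th term may be omitted if $G_1\le G_2$ on $\{y=y_i\}$.*

*Proof.* On the right, replace $q^2$ by $(q+\varepsilon)^2$ and add $\varepsilon(1+q)$. This gives a strict supersolution that exceeds $G_1$ near the parabolic boundary. It cannot have a first contact point with $G_1$. Let $\varepsilon\to0$. ∎

**Lemma 2.2.** *For $g\in\mathcal R(a,\bar a)$, (F) has a unique solution on $[0,\infty)\times\mathbb R$. It satisfies*
$$a\le G''\le\bar a,\qquad 0\le G-g\le Cq,\qquad |G'-g'|\le C\sqrt q.$$
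*Each derivative of $G''$ is bounded on $\{q\ge\varepsilon\}$ in terms of $\varepsilon,a,\bar a$. If $g''$ is continuous near $y_0$, then $G''(q,y)\to g''(y_0)$ as $(q,y)\to(0,y_0)$.*

*Proof.* First mollify $g$, and solve $\partial_q\alpha=(\sqrt\alpha)''$ with $\alpha(0)=g''$. The maximum principle gives $a\le\alpha\le\bar a$. The equation is therefore uniformly parabolic and has a global smooth solution [LSU, Ch. V, §8]. The De Giorgi–Nash and Schauder estimates give the bounds for $q\ge\varepsilon$.

The function $G=g+\int_0^q\sqrt\alpha$ has $G''=\alpha$ and solves (F). The bound on $G'-g'$ follows by interpolation. Compactness removes the mollification. Lemma 2.1 on large intervals gives uniqueness, preservation of order, and continuity of $S_q$ under locally uniform convergence.

Finally let $(s_n,y_n)\to(0,y_0)$. The functions
$$f_n(z)=s_n^{-1}\big[g(y_n+\sqrt{s_n}z)-g(y_n)-g'(y_n)\sqrt{s_n}z\big]$$
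converge to $\frac12g''(y_0)z^2$. By scaling and the interior bounds, $G''(s_n,y_n)=(S_1f_n)''(0)\to g''(y_0)$. ∎

For $g\in\mathcal G$, choose $g_m\in\mathcal R$ increasing to $g$. For example, take $g_m=(1-\frac1m)g^{(m)}+\frac1m(cy^2-C)$, where $g^{(m)}(y)=\inf_z\{g(z)+m(y-z)^2\}$ and $cy^2-C\le g^{(1)}$. Define
$$S_qg=\sup_mS_qg_m.$$
Comparison with constants in (2.1) shows that $S_qg$ is finite on $I$. Since $S_qg\ge g$, it belongs to $\mathcal G$ and has the same interval $I$. Dini's theorem and the inequality $S_qg_m\ge g_m$ give the following extension of Lemma 2.1.

> **(C)** Inequality (2.1) holds for $G_2=S_qg$ and any solution $G_1$ with $G_1(0,\cdot)\le g$. The $i$-th term may be omitted if $g(y_i)=\infty$.

In particular, $S_qg$ does not depend on the sequence $g_m$.

*Proof of (1.2).* For the upper bound, compare $S_qg_m$ with the constant $\max_{[0,y_2]}g$ on $[0,y_2]$, where $y_2\in I$. For the lower bound, apply (C) to $\min g+\frac32q^2(y+2\eta)^{-2}$ on $[-\eta,R]$. Then let $R\to\infty$ and $\eta\to0$. ∎

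## 3. Stability of equilibria

Write $(\mathcal Iv)_t=\int_0^tv_s\,ds$. This operator is bounded for $\|\cdot\|$, and its adjoint is
$$(\mathcal I^*h)_t=\mathbb E\Big[\int_t^\infty e^{-r(s-t)}h_s\,ds\,\Big|\,\mathcal F_t\Big].$$
If $z=z_0+\mathcal Iv$ and $V=\mathcal I^*h$, Fubini's theorem gives
$$\mathsf E[zh]=r\,\mathbb E\langle z_0,V_0\rangle+\mathsf E[vV].\tag{3.1}$$
For $N=\infty$, such identities are justified by truncating Fourier series.

A *candidate* is a pair $\tilde K=\tilde K_0+\mathcal I\tilde u+\sigma W$, $\tilde U=\mathcal I^*\tilde h$. We call $\sigma W$ its noise and $\tilde h$ its source.

**Lemma 3.1.** *Let $N\le\infty$ and $\sigma\ge0$. Let $\mathsf h$, possibly random and time dependent, be uniformly Lipschitz and uniformly strongly monotone, with $\|\mathsf h(0)\|<\infty$. Then (E) has a unique solution with $\|K\|+\|U\|_1<\infty$. For every candidate,*
$$\begin{aligned}&\|K-\tilde K\|+\|U-\tilde U\|_1+|\mathbb E(U_0-\tilde U_0)|_{1/2}\\&\qquad\le C\Big(\|\tilde u+A_N\tilde U\|_{-1}+\|\tilde h-\mathsf h(\tilde K)\|+\big(\mathbb E|k-\tilde K_0|_{-1/2}^2\big)^{1/2}\Big).\end{aligned}\tag{3.2}$$
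*For deterministic $\mathsf h$,*
$$|\mathbf U_N(k)-\mathbf U_N(k')|_{1/2}\le C|k-k'|_{-1/2},\qquad\langle\mathbf U_N(k)-\mathbf U_N(k'),k-k'\rangle\ge c|k-k'|_{-1/2}^2.\tag{3.3}$$
*The constants do not depend on $N$ or $\sigma$.*

*Proof.* Consider the Hilbert space of processes $u$ with $\|u\|_{-1}^2+\|\mathcal Iu\|^2<\infty$. With $u=-A_NU$, system (E) says that
$$\mathsf E[vA_N^{-1}u]+\mathsf E[\mathsf h(k+\sigma W+\mathcal Iu)\,\mathcal Iv]=0\quad\text{for all }v.$$
This equation is Lipschitz and strongly monotone, so it has a unique solution.

For any $\zeta$, the path $z_t=e^{-t\Lambda}\zeta$ satisfies $\|z\|+\|\partial_tz\|_{-1}\le C|\zeta|_{-1/2}$. Adding this path to $\tilde K$, with $\zeta=k-\tilde K_0$, reduces (3.2) to the case $\tilde K_0=k$. Let $e_1=\tilde u+A_N\tilde U$ and $e_2=\tilde h-\mathsf h(\tilde K)$. Applying (3.1) to the differences gives
$$c\|K-\tilde K\|^2+\|U-\tilde U\|_1^2\le\|e_2\|\,\|K-\tilde K\|+\|e_1\|_{-1}\|U-\tilde U\|_1.$$
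This bounds the first two terms of (3.2). The third follows from (3.1) with $z_t=e^{-t\Lambda}\zeta$ and $V=U-\tilde U$.

The first half of (3.3) is a case of (3.2). For the second, let $(z,V)$ be the difference of the two solutions. By (3.1), $r\langle z_0,V_0\rangle\ge c\|z\|^2+\|V\|_1^2$. Integrating the derivative of $e^{-rt}|z_t|_{-1/2}^2$ gives $|z_0|_{-1/2}^2\le\|z\|^2+\frac2r\|z\|\|V\|_1$. ∎

When $\mathsf h$ is deterministic and independent of time, uniqueness gives the Markov property $U_t=\mathbf U_N(K_t)$.

The eigenvalues of $\Lambda$ are $\omega_\xi=(1+4N^2\sin^2(\pi\xi/N))^{1/2}\asymp1+|\xi|$, for integers $-N/2<\xi\le N/2$. Hence $k^N\rightharpoonup k$ implies $|k^N-\Pi_Nk|_{-1/2}\to0$. Also $|A^{-1/2}f|\le|f|_{-1}$ for $f\in H_N$, because $|\Pi_N\varphi|_1\le|A^{1/2}\varphi|$.

**Lemma 3.2.** *Let $\mathsf h$ be deterministic and satisfy the hypotheses of Lemma 3.1 on $H$. Let $k^N\rightharpoonup k$. The noiseless solutions $(\bar K^N,\bar U^N)$ for $\Pi_N\mathsf h$ converge in $\|\cdot\|$ to the solution $(\bar K,\bar U)$ for $N=\infty$. Moreover $\|\bar U^N\|_1\to\|\bar U\|_1$ and $\bar U_0^N\to\bar U_0$ in $H$.*

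*Proof.* Let $P_{\le m}$ be the projection onto frequencies $|\xi|\le m$. Use $\Pi_NP_{\le m}(\bar K,\bar U)$ as the candidate in (3.2). The projection $\Pi_N$ maps each Fourier mode to an eigenvector of $A_N$, and the eigenvalues converge. So all three errors vanish as $N\to\infty$ and then $m\to\infty$. ∎

## 4. Proof of Theorem 2

Extend $W$ to negative times. This adds independent information to $\mathcal F_0$ and, by uniqueness, does not change the equilibrium.

Assume for now that $\theta>0$. Let $G(q,y)=S_qg(y)$ and
$$\beta=\sqrt{G''}=\partial_qG\in[\sqrt a,\sqrt{\bar a}].$$
Fix $0<\varepsilon<\min(1,\theta/2)$ and an integer $n$. Put $\delta=(\theta-\varepsilon)/n$ and $s_j=\theta-j\delta$. The symbol $o(1)$ refers to $N\to\infty$ with everything else fixed. For random fields, $f\approx f'$ means that $\sup_{t,x}\mathbb E|f-f'|^p=o(1)$ for every finite $p$.

### 4.1 Frequency bands

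Let $L=\log N$ and $N_j=N^{j\delta/\theta}$. For $1\le j\le n$, let $P_j$ be the projection onto the band
$$B_j=\{\xi:\ L^2N_{j-1}\le|\xi|\le N_j\}.$$
Since $\omega_\xi\sim2\pi|\xi|$ on these bands, $\delta_j:=\frac{\sigma^2}2\sum_{B_j}\omega_\xi^{-1}\to\delta$. For $b\in[\sqrt a,\sqrt{\bar a}]$, define the stationary Gaussian field
$$Y_j(b)_t=\sigma\int_{-\infty}^te^{-b\Lambda(t-s)}P_j\,dW_s.$$
Different bands are independent. At each point $(t,x)$,
$$\mathbb E\,Y_j(b)Y_j(b')=\frac{2\delta_j}{b+b'}.\tag{4.1}$$
For every Fourier multiplier $m$ and all $l,p$,
$$\Big\|\sup_b|\partial_b^l\,mY_j(b)(t,x)|\Big\|_{L^p(\Omega)}\le C\max_{B_j}|m|.\tag{4.2}$$
For $x-x'\in N^{-1}\mathbb Z$,
$$\Big\|\sup_b\big|\partial_b^l[Y_j(b)(t,x)-Y_j(b)(t',x')]\big|\Big\|_{L^p(\Omega)}\le C\big(N_j(|t-t'|+|x-x'|)\big)^{1/2}.\tag{4.3}$$
For fixed $b$ and $p=2$, these bounds follow from Itô's isometry, mode by mode. Gaussianity gives all $p$, and the Sobolev inequality in $b$ gives the suprema.

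### 4.2 A martingale in the scale variable

Fix $\kappa,\iota\in C_c^\infty(\mathbb R\times\mathbb T)$. In this section dots denote variations, not time derivatives. Starting from $X_0=\Pi_N\kappa$ and $\dot X_0=\Pi_N\iota$, define at each $(t,x)$
$$\begin{aligned}b_j&=\beta(s_{j-1},X_{j-1}),&\Delta_j&=Y_j(b_j),&X_j&=X_{j-1}+\Delta_j,\\ \dot b_j&=\beta'(s_{j-1},X_{j-1})\dot X_{j-1},&Z_j&=(\partial_bY_j)(b_j),&\dot X_j&=\dot X_{j-1}+\dot b_jZ_j.\end{aligned}$$

**Lemma 4.1.** *Let $\delta$ be small, depending on $\varepsilon$, and let $N$ be large. Then, uniformly in $(t,x)$,*
$$\mathbb EG(\varepsilon,X_n)+\tfrac\delta2\sum_j\mathbb Eb_j=G(\theta,X_0)+O(\sqrt\delta),\tag{4.4}$$
$$G'(\varepsilon,X_n)=G'(\theta,X_0)+\sum_jb_j^2\Delta_j+O(\sqrt\delta),\tag{4.5}$$
$$G''(\varepsilon,X_n)\dot X_n=G''(\theta,X_0)\dot X_0+\sum_j\dot b_j(2b_j\Delta_j+b_j^2Z_j)+O(\sqrt\delta).\tag{4.6}$$
*The errors are measured in $L^2(\Omega)$, with constants independent of $\delta$ and $N$. Moreover, with $C,\gamma>0$ depending only on $a,\bar a,\theta$,*
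$$\mathbb E(X_n-X_0)^4\le C,\qquad\mathbb E\dot X_n^4\le C\sup|\iota|^4,\qquad\sup_y\mathbb P(|X_n-y|\le\rho)\le C\rho^\gamma.\tag{4.7}$$

*Proof.* Fix $(t,x)$. Given the earlier bands, $(\Delta_j,Z_j)$ is a centred Gaussian vector. By (4.1), the conditional means of $\Delta_j^2$, $\Delta_jZ_j$ and $Z_j^2$ are
$$\delta_j/b_j,\qquad-\delta_j/(2b_j^2),\qquad\delta_j/(2b_j^3).$$
Take $N$ so large that $|\delta_j-\delta|\le\delta^{3/2}$.

Let $f(q,y,v)$ be one of $G$, $G'$, or $\beta^2v^p$ with $p\in\{1,4\}$. Put $f_j=f(s_j,X_j,\dot X_j)$. Taylor expansion at step $j-1$ gives
$$f_j-f_{j-1}=f_y\Delta_j+f_v\dot b_jZ_j+\delta\,\mathcal Lf+m_j+R_j,$$
where
$$\mathcal L=-\partial_q+\frac1{2\beta}\partial_y^2-\frac{\beta'v}{2\beta^2}\partial_y\partial_v+\frac{\beta'^2v^2}{4\beta^3}\partial_v^2.$$
Here $m_j$ is conditionally centred. By Lemma 2.2, the conditional $L^2$ norms of $m_j$ and $R_j$ are at most $C_\varepsilon\delta$ and $C_\varepsilon\delta^{3/2}$. For $f=\beta^2v^p$, both bounds carry an extra factor $|\dot X_{j-1}|^p$.

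From $\partial_qG=\beta$, $G''=\beta^2$ and $\partial_q(\beta^2)=\beta''$ we get
$$\mathcal LG=-\frac\beta2,\qquad\mathcal LG'=0,\qquad\mathcal L(\beta^2v^p)=\frac{(p-1)(p-4)}{4\beta}\,\beta'^2v^p.$$
For $p=4$ this gives $\mathbb Ef_j\le(1+C_\varepsilon\delta^{3/2})\mathbb Ef_{j-1}$. Once $C_\varepsilon\sqrt\delta\le1$, the stated fourth moment bound follows for every $\dot X_j$. Summing the expansion for the other three choices of $f$, and using the orthogonality of the $m_j$, gives (4.4)–(4.6).

The sequence $(X_j)$ has the law of a continuous martingale $(\mathsf X_s)_{s\le T}$ sampled at the times $\delta_1+\dots+\delta_j$. Here $\theta/3\le T\le\theta$, and $c_1\le d\langle\mathsf X\rangle/ds\le c_2$ with $c_1=\bar a^{-1/2}$ and $c_2=a^{-1/2}$. This gives the first bound in (4.7).

Put $\gamma=c_1/c_2$ and $\varphi(\tau,z)=\tau^{-\gamma/2}e^{-z^2/(2c_2\tau)}$. Then $\frac c2\varphi_{zz}\le\varphi_\tau$ for every $c\in[c_1,c_2]$. So $\varphi(T-s+\rho^2,\mathsf X_s-y)$ is a supermartingale. Comparing $s=0$ with $s=T$ gives the last bound. ∎

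### 4.3 Realizing the martingale by adapted controls

The field $X_n$ is not an admissible stock process, because its martingale part in time is wrong. We now correct this. Call a sequence of candidates *microscopic* if
$$\|u+A_NU\|_{-1}+\|K\|_{-1}+\|U\|+\mathbb E|K_0|_{-1/2}^2+\mathbb E|U_0|_{1/2}^2\to0.$$

**Lemma 4.2.** *For each $j$ there are microscopic candidates $(K^j,U^j)$, with noise $\sigma P_jW$, and $(\dot K^j,\dot U^j)$, with no noise. They and their sources $h^j,\dot h^j$ satisfy*
$$K^j\approx\Delta_j,\qquad h^j\approx b_j^2\Delta_j,\qquad\nabla U^j\approx\zeta_j,$$
$$\dot K^j\approx\dot b_jZ_j,\qquad\dot h^j\approx\dot b_j(2b_j\Delta_j+b_j^2Z_j).$$
*Given the earlier bands, $\zeta_j(t,x)$ is a centred function of band $j$ with variance $(\delta+o(1))b_j$.*

*Proof.* Let $\tau=1/(LN_{j-1})$. Let $\mathsf b(t,x)$ and $\dot{\mathsf b}(t,x)$ be the averages of $b_j$ and $\dot b_j$ over the points $(t-s,x+i/N)$ with $0\le s\le\tau$ and $0\le i<N\tau$. These fields are adapted and $C^1$ in time. Their derivatives $\partial_t$ and $\nabla$ are $O(1/\tau)$ in every $L^p(\Omega)$.

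For $i<j$ we have $N_i\tau\le1/L$. By (4.2), (4.3) and induction on $i$, the increments of $X_i$ and $\dot X_i$ between two points of an averaging window are uniformly $o(1)$ in every $L^p(\Omega)$. Hence $\mathsf b\approx b_j$ and $\dot{\mathsf b}\approx\dot b_j$.

For constant $b$, put $\chi(b)=(\nabla^*)^{-1}Y_j(b)$, $\psi(b)=b\Lambda^{-1}Y_j(b)$ and $\zeta(b)=b\Lambda\chi(b)$. Then
$$\begin{gathered}d\chi=-\zeta\,dt+\sigma(\nabla^*)^{-1}P_j\,dW,\qquad d\psi=-b^2Y_j\,dt+\sigma b\Lambda^{-1}P_j\,dW,\\ \nabla\psi=\zeta-b\Lambda^{-1}\chi.\end{gathered}\tag{4.8}$$
By (4.2), the fields $\chi$, $\psi$, $\Lambda^{-1}\chi$ and their $b$-derivatives are $O(\tau/L)$ in every $L^p(\Omega)$, uniformly in $b$. Define
$$K^j=\nabla^*[\chi(\mathsf b)],\quad U^j=\psi(\mathsf b),\qquad\dot K^j=\nabla^*[\dot{\mathsf b}\,(\partial_b\chi)(\mathsf b)],\quad\dot U^j=\dot{\mathsf b}\,(\partial_b\psi)(\mathsf b).$$

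Apply one of $\partial_t,\nabla,\nabla^*$ to $U^j$, $\dot U^j$, or an expression in square brackets. Each term in which the derivative falls on $\mathsf b$ or $\dot{\mathsf b}$ is $O(\tau/L)\,O(1/\tau)\approx0$. In particular $K^j\approx\Delta_j$ and $\nabla U^j\approx\zeta_j:=\zeta(b_j)$.

The martingale part of $\chi(b)$ does not depend on $b$, and $\mathsf b$ has finite variation. Hence, exactly,
$$dK^j=\nabla^*f\,dt+\sigma P_j\,dW,\qquad f=-\zeta(\mathsf b)+(\partial_b\chi)(\mathsf b)\,\partial_t\mathsf b.$$
Since $f\approx-\nabla U^j$ and $U^j\approx0$,
$$\|\nabla^*f+A_NU^j\|_{-1}\le\|f+\nabla U^j\|+\|U^j\|\to0.$$

Similarly, $dU^j=(rU^j-h^j)\,dt$ plus a martingale increment, where
$$h^j=\mathsf b^2Y_j(\mathsf b)+rU^j-(\partial_b\psi)(\mathsf b)\,\partial_t\mathsf b\approx b_j^2\Delta_j.$$
All moments are bounded in time, so $U^j=\mathcal I^*h^j$.

At each time, $|K^j|_{-1}\le|\chi(\mathsf b)|$ and $|U^j|$ tend to zero in $L^2(\Omega)$, while $|K^j|$ and $|U^j|_1$ stay bounded. By interpolation, the pair is microscopic.

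For $(\dot K^j,\dot U^j)$, differentiate (4.8) in $b$ and repeat the computation. The field $\partial_b\chi$ has no martingale part, so neither has $\dot K^j$. Its flux $\dot f$ satisfies $\dot f\approx-\dot{\mathsf b}(\partial_b\zeta)(\mathsf b)\approx-\nabla\dot U^j$. The source satisfies $\dot h^j\approx\dot{\mathsf b}\,\partial_b(b^2Y_j)(\mathsf b)$, as required. ∎

For the remaining frequencies, put $P_*=1-\sum_jP_j$ and
$$K_t^*=\sigma\int_{-\infty}^te^{-\Lambda(t-s)}P_*\,dW_s,\qquad U^*=\Lambda^{-1}K^*,\qquad h^*=K^*+rU^*.$$
This candidate has drift exactly $-A_NU^*$. It is microscopic because $\sigma^2\operatorname{Tr}A_N^{-1}\to0$. Also $\|K^*\|^2=\|U^*\|_1^2=q_N-\sum_j\delta_j\to\varepsilon$.

### 4.4 Proof of (a)

Call a quantity *negligible* if it vanishes when we take successive upper limits as $N\to\infty$, $\delta\to0$ and $\varepsilon\to0$.

Let $(\bar K^N,\bar U^N)$ be the noiseless solution for $G'(\theta,\cdot)+\Pi_NF$, started at $k^N$. Lemma 3.2 applies to it. Choose $\kappa$ with $\|\bar K-\kappa\|\le\varepsilon$, and set
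$$(\tilde K,\tilde U)=(\bar K^N,\bar U^N)+\sum_j(K^j,U^j)+(K^*,U^*).$$
This candidate has noise $\sigma W$, and the first and third errors in (3.2) are $o(1)$.

For the second error, note three facts.

- The norm $\|\tilde K-X_n\|$ is negligible.
- By (4.5), $\|\tilde h-G'(\varepsilon,X_n)-\Pi_NF(\bar K^N)\|$ is negligible.
- We have $\|F(\tilde K)-F(\bar K^N)\|\le C\|\tilde K-\bar K^N\|_{-1}=o(1)$.

In addition, $|G'(\varepsilon,y)-g_N'(y)|\le C\sqrt\varepsilon+o(1)(1+y^2)$. With (4.7), these facts show that $\|\tilde h-\mathsf h(\tilde K)\|$ is negligible.

So the left side of (3.2) is negligible. Since the corrections are microscopic, we obtain (1.1) and $\mathbf U_N(k^N)\to\bar U_0$. We also obtain that
$$\|K^N-X_n\|\text{ is negligible}.\tag{4.9}$$

Now let $F=0$. At each point the $\zeta_j$ are martingale differences, so
$$\|\tilde U-U^*\|_1^2=\|\bar U\|_1^2+\delta\sum_j\mathsf Eb_j+o(1).$$
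Up to negligible terms, $r\phi_N(k^N)=\frac12\|U^N\|_1^2+\mathsf Eg_N(K^N)$ therefore equals
$$\tfrac12\|\bar U\|_1^2+\tfrac\delta2\sum_j\mathsf Eb_j+\mathsf EG(\varepsilon,X_n).$$
By (4.4), this differs negligibly from $\frac12\|\bar U\|_1^2+\mathsf EG(\theta,\bar K)=r\Phi(k)$.

If $\theta=0$, use no bands and take $P_*=1$. Then $\|K^*\|=\|U^*\|_1\to0$, and the conclusions follow directly from (3.2) and Lemma 3.2. ∎

### 4.5 Proof of (b)

Let $(\hat K^N,\hat U^N)$ be the equilibrium started at $k^N+\eta^N/\lambda_N$. By (3.2), $\|\hat K^N-K^N\|\to0$. The pair $\lambda_N(\hat K^N-K^N,\hat U^N-U^N)$ solves (E) with no noise, initial value $\eta^N$, and $\mathsf h(J)=\alpha_NJ$, where
$$\alpha_N=\int_0^1g_N''\big(K^N+s(\hat K^N-K^N)\big)\,ds\in[a,\bar a].$$

By Lemma 3.2, $J^N$ converges in $\|\cdot\|$ to some $\bar J$. Fix $\iota$, independently of $\varepsilon$, and apply (3.2) to the candidate
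$$(\tilde J,\tilde V)=(J^N,V^N)+\sum_j(\dot K^j,\dot U^j).$$
Again the first and third errors are $o(1)$. By Lemma 4.2 and (4.6), the second error is at most
$$C\|\bar J-\iota\|+\big\|(G''(\varepsilon,X_n)-\alpha_N)\dot X_n\big\|$$
plus a negligible term.

We claim that the last norm is negligible. The bound on $\mathbb E\dot X_n^4$ in (4.7) does not depend on $\varepsilon$. So it suffices to show that the bounded field $G''(\varepsilon,X_n)-\alpha_N$ tends to zero in probability under $\mathsf E$.

By (4.7), outside an event of arbitrarily small probability, $X_n$ lies in a fixed compact set that avoids the finite exceptional set. On this compact set $G''(\varepsilon,\cdot)\to g''$ uniformly, by Lemma 2.2. On a neighbourhood of it, $g''$ is continuous and $g_N''\to g''$ uniformly. By (4.9), $\alpha_N-g''(X_n)$ then tends to zero in probability on the same event. This proves the claim.

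Finally let $\iota\to\bar J$. ∎

## 5. Proof of Theorem 3

Put $\lambda=\sqrt{q_N}$, and consider the marginal cost $g'-c\lambda$. Dividing $K$ and $U$ by $\lambda$ gives system (E) with noise $\sigma/\lambda$, whose parameter $q_N$ equals $1$. The rescaled cost is
$$g_N(y)=\lambda^{-2}g(\lambda y)-cy\longrightarrow g_\infty(y)-cy.$$
Its second derivative converges locally uniformly outside $\{0\}$. If $\hat{\mathbf U}_N$ is the rescaled solution, then $\mathbf U_N(k)=\lambda\hat{\mathbf U}_N(k/\lambda)$.

**Choice of $c_N$.** By translation invariance, $\hat{\mathbf U}_N(0)$ is a constant function. By (3.2) it is continuous in $c$. By Theorem 2(a) it converges to $\mathbf U_\infty(0)$, computed with the cost $S_1g_\infty-cy$.

The minimum point $y_c$ of this cost has the sign of $c-c_*$, and $\mathbf U_\infty(y_c)=0$. By (3.3), $\mathbf U_\infty(0)$ has the sign of $c_*-c$. The intermediate value theorem gives values $c=c_N/\lambda\to c_*$ with $\hat{\mathbf U}_N(0)=0$ for large $N$. If $g$ is even, $c_N=0$ works by symmetry.

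**Prices.** Apply Theorem 2(b) to the rescaled system at the base point $0$, with $\lambda_N=\lambda$. Here $\bar K\equiv0$, so the linear system has the constant coefficient $a_*$, and $V_0^N=\mathsf M_{a_*}(A_N)\eta^N$. Set $R_N(z)=\mathbf U_N(z)-\mathsf M_{a_*}(A_N)z$. By weak compactness of balls,
$$\sup_{|z|\le\rho}|R_N(z)|_{1/2}\to0\quad\text{for every }\rho.\tag{5.1}$$
Together with Lemma 3.2, this proves the convergence of $\mathbf U_N(k^N)$.

**Stocks.** The $\xi$-th Fourier coefficient of $O_t^N$ is Gaussian. Its variance is at most $C/\omega_\xi$, and its mean is bounded in modulus by the corresponding coefficient of $k^N$. Thus, for fixed $m$, $|P_{\le m}O_t^N|$ has bounded moments, while $\mathbb E|(1-P_{\le m})O_t^N|_{-1/2}^2\le C/m$.

By (3.3), $R_N$ is uniformly Lipschitz from $|\cdot|_{-1/2}$ to $|\cdot|_{1/2}$. With (5.1), this gives $\sup_t\mathbb E|R_N(O_t^N)|_{1/2}^2\to0$.

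Finally, $z=K^N-O^N$ starts at zero. By the Markov property and (3.3),
$$\tfrac12\tfrac d{dt}|z|_{-1}^2=-\langle\mathbf U_N(K^N)-\mathbf U_N(O^N),z\rangle-\langle R_N(O^N),z\rangle\le C|R_N(O^N)|_{1/2}^2.$$
Integrate in time and take expectations. ∎

## 6. Capacity constraints: proof of Theorem 1

After translating $y$ and adding a constant, we may assume that $0\in I$ and $g\ge0$. Note that $\sigma\to0$. The main task is the upper bound
$$\limsup_N\phi_N(\Pi_Nk)\le\Phi(k).\tag{6.1}$$

### 6.1 A regular path and a barrier

Fix $\varepsilon_0>0$. We first find a path $\kappa$ with these properties:

- $\kappa_0=k$, and its cost in the limit problem is at most $r\Phi(k)+\varepsilon_0$;
- $\kappa$ is continuous in $(t,x)$ and constant after some time $T$;
- its range is a compact set $\mathcal K\subset I$, and $\sup_x|\partial_t\kappa|\in L^2(0,T)$.

For a spatial mollifier $\varrho$ and a small $\lambda>0$, take
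$$\kappa=(1-\lambda)\,\varrho*\bar K+\lambda k',\qquad k'=k+\tfrac{1-\lambda}\lambda(k-\varrho*k).$$
If $\varrho$ is concentrated enough, $k'$ takes values in a fixed compact subset of $I$. By convexity, the cost is at most $r\Phi(k)+C\lambda$. Now freeze the path at a time $T$ for which $e^{-rT}\int S_\theta g(\kappa_T)\,dx$ is small.

**Lemma 6.1.** *There are a bounded interval $I'=(y_-,y_+)$, with $\mathcal K\subset I'$ and $\overline{I'}\subset I$, and a smooth solution $\Gamma$ of $\partial_q\Gamma=\sqrt{\Gamma''}$ on $[0,\theta+1]\times I'$, such that*
$$\Gamma(0,\cdot)\ge g\ \text{ on }I',\qquad\Gamma(\theta,\cdot)\le S_\theta g+\varepsilon_0\ \text{ on }\mathcal K.$$
*With $w=(y-y_-)(y_+-y)$, the function $\beta=\partial_q\Gamma$ satisfies*
$$\beta\asymp w^{-2},\qquad|\partial_q\beta|+w|\beta'|+w^2|\beta''|\le C\beta.\tag{6.2}$$

*Proof.* Let $I_R=I\cap(-R,R)$ and $I'=\lambda I_R$, with $R$ large and $\lambda<1$ close to $1$. Let $\gamma$ be smooth and convex on $\overline{I'}$, with $g\le\gamma\le g+\varepsilon_0/8$. For a small $\eta>0$, take $\Gamma(0,\cdot)=\gamma+\eta w^{-2}$.

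We solve $2\beta\,\partial_q\beta=\beta''$. Put $B=w^2\beta$, and use the coordinate $z=\int dy/w$, which ranges over $\mathbb R$. The equation becomes
$$\partial_qB=\frac{B_{zz}-5w'B_z}{2B}+\frac{c_0}2,\qquad B|_{q=0}=\sqrt{w^4\gamma''+\eta c_0},\qquad c_0=6w'^2+4w.$$
The coefficients $w',c_0$ and the initial value have bounded $z$-derivatives of all orders. Both $c_0$ and the initial value are bounded away from zero.

The maximum principle bounds $B$ above and away from zero on bounded time intervals. The equation is therefore uniformly parabolic, and it has a smooth solution with bounded derivatives [LSU, Ch. V, §8]. This gives (6.2), and $\Gamma=\Gamma(0,\cdot)+\int_0^q\beta$ is a solution.

The function $\lambda^4\Gamma(q,\lambda^2y)$ is a solution on $[y_1,y_2]=\lambda^{-1/2}\overline{I_R}$. For small $\eta$, convexity bounds its initial value by $g(y)+(1-\lambda^2)g(0)+\varepsilon_0/4$. At each endpoint, either $g(y_i)=\infty$ or $|y_i|\ge R$. So (C) gives, for $y\in I_R$,
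$$\lambda^4\Gamma(\theta,\lambda^2y)\le S_\theta g(y)+(1-\lambda^2)g(0)+\frac{\varepsilon_0}4+\frac{3\theta^2}{(R-|y|)^2}.$$
Since $S_\theta g$ is continuous on $I$, the claim follows for $R$ large and $\lambda$ close to $1$. ∎

### 6.2 A tree of blocks

Fix $\kappa$ and $\Gamma$. Then fix a small $\varepsilon\le1/10$ and a large integer $M$. Constants below may depend on all these choices, but not on $N$.

Choose $\eta\in(0,\varepsilon)$ such that $g(y+e)\le g(y)+\varepsilon$ whenever $y\in I'$ and $|e|\le2\eta$. Divide the sites into a fixed number of consecutive blocks of almost equal size. These form generation $0$. Let $\kappa^\circ$ be constant in $x$ on each such block, and equal to the value of $\kappa$ at its left end. We take enough blocks that $|\Pi_N\kappa-\kappa^\circ|\le\eta$ everywhere.

Recursively split each block $Q$ of $n_Q\ge2$ sites into $\min(M,n_Q)$ consecutive children whose sizes differ by at most one. Write $\ell_Q=n_Q/N$. Each child has length between $\ell_Q/(2M)$ and $2\ell_Q/3$. After $n=\lceil\log N/\log M\rceil$ generations only single sites remain. Sums over $Q$ run over the blocks that are split.

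Let $\mathcal V_Q$ be the space of mean-zero functions supported in $Q$ and constant on its children. Let $P_Q$ be the orthogonal projection onto it, and put $\langle\cdot,\cdot\rangle_Q=\langle\cdot,\cdot\rangle/\ell_Q$. These spaces, together with the functions constant on generation-$0$ blocks, decompose $H_N$ orthogonally.

For $z\in\mathcal V_Q$, define its flux by $\mathsf Fz(x)=-\frac1N\sum_{x'\in Q,\,x'\le x}z(x')$ on $Q$, and zero elsewhere. Then $\nabla^*\mathsf Fz=z$. Define a positive symmetric operator $T_Q$ on $\mathcal V_Q$ by $|\mathsf Fz|=\ell_Q|T_Qz|$. We claim that
$$c_M\le T_Q\le1,\qquad\operatorname{Tr}T_Q\le\mathsf t:=\frac{\log M}\pi+1.\tag{6.3}$$

For the lower bound, note that across a child $Q'$ the flux is an arithmetic progression with step $-z|_{Q'}/N$. Hence $|\mathsf Fz|^2\ge c\sum_{Q'}\ell_{Q'}^3(z|_{Q'})^2$.

For the upper bounds, $|\mathsf Fz|^2$ is the quadratic form of the inverse Neumann Laplacian on $Q$. The nonzero eigenvalues of that Laplacian are $4N^2\sin^2(\pi i/2n_Q)$. By the min–max principle, the $i$-th largest eigenvalue of $T_Q$ is at most
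$$\frac1{2n_Q\sin(\pi i/2n_Q)}\le\frac1{\pi i}+\frac1{2n_Q}.$$
Summing over $1\le i<\min(M,n_Q)$ proves (6.3).

### 6.3 The policy

We construct the stock as
$$K=\Pi_N\kappa+z^\circ+\sum_Qz_Q,\qquad z_Q\in\mathcal V_Q,$$
where $z^\circ$ and all the $z_Q$ start at zero.

The field $z^\circ$ is constant on each generation-$0$ block $Q$. Its noise there has variance $s^2=\sigma^2/\ell_Q$ per unit time. Give it the drift $u^\circ=-s^2\nu\tan(\nu z^\circ)$, with $\nu=\pi/(2\eta)$. The process $-\log\cos(\nu z^\circ)$ then has drift $\frac12s^2\nu^2(1-\tan^2(\nu z^\circ))$. By localization, $|z^\circ|<\eta$ at all times, and the discounted mean of $\tan^2(\nu z^\circ)$ is at most $1$. Thus $\|u^\circ\|\to0$.

Set
$$R=(\mathsf t+2)/\varepsilon,\qquad\delta=(1+5\varepsilon)\sigma^2\mathsf t/2,\qquad s_j=(n-j)\delta.$$
Then
$$s_0\to(1+5\varepsilon)(1+\pi/\log M)\,\theta,\tag{6.4}$$
and we may assume that this limit is less than $\theta+1$.

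For a block $Q$ of generation $j$, define recursively
$$y_Q=\Big(\kappa^\circ+\sum_{Q'\supsetneq Q}z_{Q'}\Big)\Big|_Q,\qquad\beta_Q=\beta(s_j,y_Q),$$
$$e_Q=\frac{\beta_Q}{2\sigma^2}\langle z_Q,T_Qz_Q\rangle_Q,\qquad\mu_Q=\frac1{1-e_Q/R},$$
$$dz_Q=u_Q\,dt+\sigma P_Q\,dW,\qquad u_Q=-\ell_Q^{-1}\mu_Q\beta_QT_Q^{-1}z_Q.$$
This equation has a unique strong solution until $e_Q$ reaches $R$. Before that time, (6.2) and (6.3) give
$$\sup_x|z_Q|\le C\sigma\,w(y_Q).\tag{6.5}$$
For large $N$, the distance from $y_Q$ to $\partial I'$ therefore shrinks by at most a factor $2$ per generation. In particular, all the $y_Q$ stay in $I'$, and each $\beta_Q$ is bounded for fixed $N$.

Put $E_Q=\sigma^{-2}\mu_Q^2\beta_Q^2\langle z_Q,z_Q\rangle_Q$. Then
$$|\mathsf Fu_Q|^2=\sigma^2\ell_QE_Q,\qquad\sup_x|u_Q|\le C\sigma\sqrt{E_Q}/\ell_Q,\qquad\beta_Q\mu_Q^2e_Q\le E_Q/2.\tag{6.6}$$

**Lemma 6.2.** *For large $N$, almost surely no $e_Q$ reaches $R$. The sums $\mathbf E=\sum_Q\ell_Q\mathsf EE_Q$ and $\mathbf B=\sum_Q\ell_Q\mathsf E\beta_Q$ are finite, and*
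$$(1-2\varepsilon)\mathbf E\le\tfrac{\mathsf t}2\mathbf B+C.\tag{6.7}$$

*Proof.* Apply Itô's formula to $\Psi=R\log\mu_Q\ge0$, as a function of $(z_Q,y_Q)$. These two variables have independent driving noises. We drop the index $Q$.

Use $\mu=1+\mu e/R$, (6.3) and (6.6). After multiplication by $\ell$, the drift terms coming from $z$ are at most
$$-E+\frac{\mathsf t}2\mu\beta+\frac E{2R}\le\frac{\mathsf t}2\beta-\Big(1-\frac\varepsilon4\Big)E.$$

For the terms coming from $y$, we have
$$\partial_y\Psi=\mu e\frac{\beta'}\beta,\qquad\partial_y^2\Psi=\mu e\frac{\beta''}\beta+\frac{\mu^2e^2}R\Big(\frac{\beta'}\beta\Big)^2.$$
By (6.2), (6.6) and $e<R$, it follows that $|\partial_y\Psi|^2+|\partial_y^2\Psi|\le CE$. The quadratic variation of $y_Q$ has rate at most $\sigma^2/\ell_Q$. Its drift is bounded by
$$\sup_x|\partial_t\kappa|+C\sigma\sum_{Q'\supsetneq Q}\sqrt{E_{Q'}}/\ell_{Q'}.$$

Now use Young's inequality and $\sum_{Q'\supsetneq Q}\ell_Q/\ell_{Q'}\le2$. For large $N$, the drift of $\ell_Q\Psi$ is at most
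$$\frac{\mathsf t}2\beta_Q-(1-\varepsilon)E_Q+C\ell_Q^2\sup_x|\partial_t\kappa|^2+C\sigma^2\sum_{Q'\supsetneq Q}\frac{\ell_Q}{\ell_{Q'}}E_{Q'}.$$

We argue by induction on the generation. The process $e^{-rt}\Psi$ is nonnegative and starts at zero. Stop it when $\Psi$ reaches a level, take expectations, and let the level tend to infinity. This shows that $\Psi$ does not explode, and that
$$(1-\varepsilon)\mathsf EE_Q\le\frac{\mathsf t}2\mathsf E\beta_Q+C\ell_Q^2+C\sigma^2\sum_{Q'\supsetneq Q}\frac{\ell_Q}{\ell_{Q'}}\mathsf EE_{Q'}<\infty.$$
Multiply by $\ell_Q$ and sum over $Q$. Since $\sum_{Q\subsetneq Q'}\ell_Q^2\le2\ell_{Q'}^2$, the last two terms contribute at most $C+C\sigma^2\mathbf E$. As $\sigma\to0$, this proves (6.7). ∎

### 6.4 The cost of the policy

**Control cost.** Changing the sign of $P_QW$ changes the sign of $u_Q$. It leaves $u^\circ$ and the controls of the ancestors of $Q$ unchanged. Fluxes of disjoint blocks have disjoint supports. Hence the cross terms vanish in expectation, and $|\nabla^*f|_{-1}\le|f|$ gives
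$$\|u\|_{-1}^2\le\|\Pi_N\partial_t\kappa+u^\circ\|_{-1}^2+\sum_Q\|\mathsf Fu_Q\|^2=\|A^{-1/2}\partial_t\kappa\|^2+\sigma^2\mathbf E+o(1).\tag{6.8}$$

**Storage cost.** Recall that $\partial_q\Gamma=\beta$, that $\Gamma''=\beta^2$, and that $z_Q$ has mean zero. By (6.2), (6.5) and Taylor's formula, for large $N$ and $Q$ of generation $j$,
$$\frac1{\ell_Q}\int_Q\Gamma(s_{j+1},y_Q+z_Q)\,dx\le\Gamma(s_j,y_Q)-(1-\varepsilon)\delta\beta_Q+\frac{1+\varepsilon}2\sigma^2E_Q.$$
Multiply by $\ell_Q$ and sum over the tree. The terms in $\Gamma$ telescope. At a leaf, $K$ is within $2\eta$ of the value $y\in I'$ assigned to that leaf, and $\Gamma(s,y)\ge g(y)$ for every $s$. Hence
$$\mathsf Eg(K)\le\varepsilon+\mathsf E\Gamma(s_0,\kappa^\circ)-(1-\varepsilon)\delta\mathbf B+\frac{1+\varepsilon}2\sigma^2\mathbf E.\tag{6.9}$$

Add (6.9) to half of (6.8). Since $(1+5\varepsilon)(1-\varepsilon)(1-2\varepsilon)\ge1+\varepsilon/2$, inequality (6.7) and the choice of $\delta$ give
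$$(1+\varepsilon/2)\sigma^2\mathbf E-(1-\varepsilon)\delta\mathbf B\le C\sigma^2.$$
Therefore
$$r\phi_N(\Pi_Nk)\le\tfrac12\|A^{-1/2}\partial_t\kappa\|^2+\mathsf E\Gamma(s_0,\kappa^\circ)+\varepsilon+o(1).\tag{6.10}$$
Let $N\to\infty$, and then let $\varepsilon\to0$ and $M\to\infty$. By (6.4) and Lemma 6.1, the upper limit is at most $r\Phi(k)+2\varepsilon_0$. This proves (6.1).

### 6.5 The lower bound and the optimizers

Let $g_m\in\mathcal R$ increase to $g$, and mark the corresponding problems with an index $m$. Theorem 2(a) gives
$$\liminf_N\phi_N(\Pi_Nk)\ge\lim_N\phi_{N,m}(\Pi_Nk)=\Phi_m(k).$$

The optimizers for $\Phi_m(k)$ have $\|K\|+\|u\|_{-1}$ bounded, because $S_\theta g_m\ge g_1$ and $\Phi(k)<\infty$. By weak lower semicontinuity and monotone convergence, any weak limit has cost at most $r\sup_m\Phi_m(k)$ in the problem for $S_\theta g$. Thus $\Phi_m(k)\uparrow\Phi(k)$. With (6.1), the values converge.

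Optimizers exist by the direct method whenever the value is finite. Strong convexity in $u$ and the inequality $g_m\le g$ give
$$\tfrac12\|u^N-u^{N,m}\|_{-1}^2\le r\phi_N(\Pi_Nk)-r\phi_{N,m}(\Pi_Nk),$$
and likewise for $N=\infty$. The norm on the left controls both $\|U^N-U^{N,m}\|$ and $\|K^N-K^{N,m}\|_{-1}$. So (1.1) follows from Theorem 2(a) by letting $N\to\infty$ and then $m\to\infty$. Formula (1.2) was proved in Section 2. ∎

### 6.6 Proof of Corollary 4

Let $\Theta$ be the even positive solution of $\Theta''=4\Theta^2$ that blows up at $\pm1$. From $\Theta'^2=\frac83(\Theta^3-\Theta(0)^3)$ we find
$$\Theta(0)=\frac38\Big(\int_1^\infty\frac{ds}{\sqrt{s^3-1}}\Big)^2=\frac{\mathrm B(\frac16,\frac12)^2}{24}.$$
We have $S_qg=q^2\Theta$ on $(-1,1)$. Indeed, (C) gives $S_qg(y)\ge q^2\lambda^2\Theta(\lambda y)$ for $\lambda<1$, and Lemma 2.1 gives $S_qg_m\le(q+\varepsilon)^2\Theta$.

Write $v(r,\sigma)=r\phi_N(0)$. Rescaling time by $q_N$ gives
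$$v(r,\sigma)=q_N^2\,v\big(r/q_N,\ \sigma/\sqrt{q_N}\big).$$
The rescaled noise has $\theta=1$. When $\kappa\equiv0$, the estimates leading to (6.10) do not depend on the discount rate. Hence $\limsup v(r/q_N,\sigma/\sqrt{q_N})\le\Theta(0)$.

For the lower bound, let $r'<r$ and use
$$e^{-r't}=e^{-rt}+(r-r')\int_0^te^{-r's}e^{-r(t-s)}\,ds.$$
The function $\phi_N$ is even and convex. So the conditional cost from any time $s$, discounted at rate $r$, is at least $\phi_N(0)$. It follows that $v(r',\cdot)\ge v(r,\cdot)$.

Theorem 1 gives $v(r,\sigma/\sqrt{q_N})\to\Theta(0)$, because the constant path $0$ is optimal in the limit problem. This completes the proof. ∎
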